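\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\BB}{\mathbb B}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\TT}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Proper Holomorphic Actions\\[2mm]
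of Groups of Dimension $n^2+1$:\\[3mm]
A Short Proof of the Classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
We give a short proof of the Isaev--Kruzhilin classification of effective proper holomorphic actions of connected $(n^2+1)$-dimensional Lie groups on connected complex manifolds of dimension $n\ge2$. The proof bounds the number of infinitesimal models and observes that the known simply-connected examples attain the bound. It also shows that the list in arXiv:0711.2098 needs exactly one more entry, the action of $Sp_{1,1}/\ZZ_2$ on a domain in $\CP^3$.
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

Let $M$ be a connected complex manifold of dimension $n\ge2$, and let $G$ be a connected Lie group of holomorphic automorphisms of $M$. Suppose that the action is {\it proper}, which means that $(g,p)\mapsto(gp,p)$ is a proper map from $G\times M$ to $M\times M$. Each isotropy subgroup $G_p$ is then compact. By Bochner's theorem \cite{Bo} its representation $g\mapsto dg(p)$ on $T_p(M)$ is faithful, so we regard $G_p$ as a subgroup of $U_n$. In particular, $\dim G\le n^2+2n$.

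Kaup \cite{Ka} proved that equality holds only for the three {\it space forms}
$$
(\BB^n,\Aut(\BB^n)),\qquad(\CC^n,U_n\ltimes\CC^n),\qquad(\CP^n,PSU_{n+1}),
$$
where $\BB^n$ is the unit ball. The dimensions down to $n^2+2$ were treated in \cite{IKra}, \cite{I1}, and dimension $n^2+1$ by Isaev and Kruzhilin \cite{IK}; see \cite{I2} for a survey. From now on a {\it pair} is an $(M,G)$ as above with $\dim G=n^2+1$. Two pairs are {\it equivalent} if a biholomorphism between the manifolds conjugates one group onto the other.

Pairs are divided into types I, II and III by their isotropy subgroups. The main theorem of \cite{IK} lists the pairs of type III. Its proof is a long case analysis. It studies the leaves of invariant foliations, invokes Kaup's theorem and earlier classifications of homogeneous spherical hypersurfaces and of manifolds foliated by them, and determines the invariant complex structures on a series of homogeneous spaces.

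The proof given here needs none of these steps. The Lie algebra of $G$ is encoded by two tensors, torsion and curvature. The Bianchi identity shows that the torsion determines the curvature up to at most one real parameter, and there are few possibilities for the torsion. This bounds the number of simply-connected pairs of each kind, and in each case the examples attain the bound. We therefore never have to compute a curvature tensor, recognize a Lie algebra from its structure constants, or solve for a complex structure. The remaining pairs are quotients, which we read off from the fixed points of the isotropy subgroup.

One correction to the statement is necessary. The list (i)--(xii) of \cite{IK} omits a pair with $n=3$, the twistor space of real hyperbolic 4-space, which is Example (xiii) below. We prove that the list is complete once this pair is added. Our references are to the arXiv text of \cite{IK}. We have not compared it with the journal version, and we claim no priority for the correction.

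Several ingredients come from earlier work. Examples (i)--(xii) and the division into types are taken from \cite{IK}. So are the use of equivariance and the Jacobi identity on a reductive complement, and the adjustment of the complement in our Case 2; the universal cover also appears there, in one subcase. Torsion and curvature of reductive spaces go back to Nomizu \cite{No}. Spaces of curvature tensors with values in a given Lie algebra are a standard tool of holonomy theory, applied in the presence of torsion by Cleyton and Swann \cite{CS}. Lie algebras are reconstructed from isotropy representations in \cite{KS} and \cite{AKW}, and the Riemannian classification of Kollross and Samiou \cite{KS} contains the real homogeneous spaces underlying (x)--(xiii). For $n=2$, Wall \cite{Wa} studied invariant complex structures on four-dimensional geometries, and \cite{IK} reports an alternative proof by G.~Fels, which we have not seen. No result of the papers named in this paragraph is assumed below.

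Section \ref{iso} defines the three types, and Section \ref{tools} contains three lemmas. Types I and II follow at once in Section \ref{types12}. The main result, Theorem \ref{main}, is proved in Section \ref{type3}. Throughout, $m:=n-1$, and $\langle\cdot,\cdot\rangle$ is the standard Hermitian product, linear in its first argument.

\section{Linear Isotropy Subgroups}\label{iso}

Fix a pair $(M,G)$ and a point $p\in M$, and let $H$ be the identity component of $G_p$. In the next proposition transitivity is due to \cite{Ka} and the list to \cite{IK}, whose argument we follow in the irreducible case. The proof of Theorem \ref{main} uses only transitivity and the definition of type III.

\begin{proposition}\label{types}\sl The group $G$ is transitive on $M$, and in a suitable basis of $T_p(M)$ the group $H$ is one of the following:
\begin{itemize}
\item[I.] $e^{i\RR}SO_3(\RR)$, with $n=3$;
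\item[II.] $SU_m\times U_1$, with $n\ge3$;
\item[III.] the connected group $H_\kappa$ with Lie algebra $\{\diag(A,\kappa\tr A):A\in\mathfrak u_m\}$, where $\kappa\in\QQ$.
\end{itemize}
\end{proposition}

We say accordingly that the pair has type I, II or III. In \cite{IK} the group $H_\kappa$ is written $H^n_{k_1,k_2}$, with $\kappa=k_2/k_1$.
\medskip

\noindent{\bf Proof:} Let $E$ be the tangent space to the orbit at $p$. The group $H$ preserves $E\cap iE$, its orthogonal complement in $E$, and $(E+iE)^\perp$. Let these spaces have real dimensions $2k$, $r$, $2l$. Then $k+r+l=n$, and $H$ embeds in $U_k\times O_r\times U_l$. If $r+l\ge1$, we get
$$
\dim G\le k^2+\tfrac12r(r-1)+l^2+(2k+r)\le(k+r+l)^2=n^2,
$$
which is false. Thus all orbits are open, $G$ is transitive, and $\dim H=m^2$. Let $\h$ be the Lie algebra of $H$.

Suppose that $H$ is reducible. For $0<k<n$ the inequality $k^2+(n-k)^2\ge m^2$ forces $k=1$ or $k=m$, so we may take $\h$ to be a hyperplane in $\mathfrak u_m\oplus\mathfrak u_1$. The skew-symmetric operators $\ad\h$ preserve its normal line, hence annihilate it, so this line is central. Therefore $\h$ consists of the matrices $\diag(A,a)$ satisfying either $a=\kappa\tr A$ or $\tr A=0$. In the first case $\kappa\in\QQ$, because $H$ is closed. The second case gives II if $n\ge3$, and gives $H_0$ after an exchange of coordinates if $n=2$.

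Suppose that $H$ is irreducible. Its center consists of scalars, so $\mathfrak s:=[\h,\h]^\CC$ is an irreducible semisimple algebra of dimension $m^2$ or $m^2-1$. It is simple, since otherwise $\CC^n=\CC^a\otimes\CC^b$ with $2\le a,b\le n/2$ and $\dim\mathfrak s\le a^2+b^2-2<m^2-1$. We use two facts from the standard tables \cite{OV}.
\begin{itemize}
\item[(a)] A complex simple subalgebra of $\mathfrak{gl}_n$ that is not isomorphic to any $\mathfrak{sl}_k$ has dimension at most $n(n+1)/2$, and its dimension is $10$, $14$ or at least $21$.
\item[(b)] The algebra $\mathfrak{sl}_k$ has an irreducible representation of dimension $k+1$ only for $k=2$.
\end{itemize}
If $\mathfrak s$ were as in (a), then $n\le5$ and $\dim\mathfrak s\in\{10,14\}$, but neither number has the form $m^2$ or $m^2-1$. So $\mathfrak s\simeq\mathfrak{sl}_k$. Comparing dimensions gives $k=m$, and (b) gives $n=3$. Thus $\h$ is the sum of the imaginary scalars and $\mathfrak{su}_2$ in its irreducible 3-dimensional representation, which is case I.\qed

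\section{Torsion, Curvature and Coverings}\label{tools}

Write the Lie algebra of $G$ as $\g=\h\oplus\m$, where $\m$ is $\Ad(H)$-invariant. A basis as in Proposition \ref{types} identifies $\m\simeq T_p(M)$ with $\CC^n$. We denote multiplication by $i$ on $\m$ by $J$. For $A\in\h$ and $x,y\in\m$ we have
$$
[A,x]=Ax,\qquad[x,y]=\Theta(x,y)+R(x,y),
$$
where $\Theta$ takes values in $\m$ and $R$ in $\h$. These real-bilinear maps are skew-symmetric and $H$-equivariant. We call them the {\it torsion} and the {\it curvature}, and we call $(H,\Theta,R)$ a {\it model} of the pair. We are free to change the complement $\m$, and to change the basis by any matrix commuting with $H$. The $\m$-component of the Jacobi identity reads
\begin{equation}\label{jacobi}
\sum_{\rm cyclic}R(x,y)u=-\sum_{\rm cyclic}\Theta(\Theta(x,y),u),\qquad x,y,u\in\m.
\end{equation}

Let $\mathcal K$ be the real vector space of all equivariant skew-symmetric bilinear maps $R:\m\times\m\to\h$ that satisfy the Bianchi identity $\sum_{\rm cyclic}R(x,y)u=0$. By (\ref{jacobi}), the torsion determines the curvature modulo $\mathcal K$. The first assertion of the next lemma is a form of the classical fact that Ricci-flat symmetric spaces are flat.

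\begin{lemma}\label{curv}\sl In all cases $\dim\mathcal K\le1$. If $H=H_\kappa$ with $\kappa\ne0$, then $\mathcal K=0$.
\end{lemma}

\noindent{\bf Proof:} Put $(x,y):=\re\langle x,y\rangle$. Give $\mathfrak{so}_{2n}$ its standard scalar product and identify it with $\Lambda^2_\RR\m$ by the rule $(A,x\wedge y)=(Ax,y)$. Let $R\in\mathcal K$. As for the Riemann tensor, the Bianchi identity implies $(R(x,y)u,v)=(R(u,v)x,y)$; see \cite[Ch.~V, \S1]{KN}. Thus $R$ is a self-adjoint operator on $\mathfrak{so}_{2n}$ with image in $\h$, and so it vanishes on $\h^\perp$. For every type, $\h=\RR Z\oplus\h'$, where $Z$ spans the center and $\h'\subset\mathfrak{su}_n$ is simple or zero. By equivariance,
$$
R=c_0P_0+c_1P_1,\qquad c_0,c_1\in\RR,
$$
where $P_0$ and $P_1$ are the orthogonal projections onto $\RR Z$ and $\h'$. Since $\h$ commutes with $J$, the Bianchi identity for $x,Jx,y$ can be written as
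\begin{equation}\label{bianchi}
R(x,Jx)y=J\bigl(R(x,y)x+R(Jx,y)Jx\bigr).
\end{equation}

Suppose that $c_0=0$. Taking the scalar product with $Jy$, we obtain
$$
(R(x,Jx)y,Jy)=c_1\bigl(|P_1(x\wedge y)|^2+|P_1(Jx\wedge y)|^2\bigr).
$$
Sum this as $y$ runs over any unitary basis. The left-hand side gives $\im\tr R(x,Jx)$, which is zero because $\h'\subset\mathfrak{su}_n$. Hence $c_1P_1=0$ and $R=0$. So the linear map $R\mapsto c_0$ is injective on $\mathcal K$.

Now let $H=H_\kappa$ with $\kappa\ne0$, and take $Z=i\diag(1,\dots,1,m\kappa)$. Let $x$ be the last basis vector and $y\in\CC^m\times\{0\}$. Then $x\wedge y$ and $Jx\wedge y$ lie in $\h^\perp$, so $R(x,Jx)y=0$ by (\ref{bianchi}). As $\h$ acts faithfully on $\CC^m$, we have $R(x,Jx)=0$. Therefore $0=(R(x,Jx),Z)=c_0(Zx,Jx)=c_0m\kappa$, and $R=0$.\qed

We extend the bracket to $\g^\CC$ and write $\m^\CC=\m^{1,0}\oplus\m^{0,1}$ for the splitting into the $\pm i$-eigenspaces of $J$. Let $e_1,\dots,e_n$ and $\bar e_1,\dots,\bar e_n$ be their standard bases.

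\begin{lemma}\label{tors}\sl If $\Theta\ne0$, then $H=H_\kappa$, and either $\kappa=0$ or $(n,\kappa)$ is one of $(2,2)$, $(2,\frac12)$, $(3,1)$.
\end{lemma}

\noindent{\bf Proof:} The space $\h^\CC\oplus\m^{0,1}$ consists of the elements of $\g^\CC$ whose holomorphic vector fields vanish at $p$, so it is a subalgebra. Hence the component $\Lambda^2\m^{0,1}\to\m^{1,0}$ of $\Theta$ and its conjugate are zero. A diagonal matrix $i\diag(\theta_1,\dots,\theta_n)\in\h$ multiplies $e_j$ by $i\theta_j$ and $\bar e_j$ by $-i\theta_j$. If some other component of $\Theta$ is non-zero, equivariance therefore gives a relation
$$
\theta_j+\theta_k-\theta_l=0,
$$
valid for all diagonal matrices in $\h$. The indices need not be distinct.

For type I the matrix $i\cdot{\rm id}$ violates this relation. For types II and III the diagonal matrices form the hyperplanes $\theta_1+\dots+\theta_m=0$ and $\theta_n=\kappa(\theta_1+\dots+\theta_m)$, respectively, so the relation must be proportional to that equation. If $l\in\{j,k\}$, the relation involves one variable, which gives type III with $\kappa=0$. Otherwise its non-zero coefficients are $(2,-1)$ or $(1,1,-1)$. This excludes type II and gives the three listed values of $(n,\kappa)$.\qed

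We say that a pair $(M_0,G_0)$ {\it covers} $(M,G)$ if $M_0$ is simply-connected and there is a holomorphic covering $M_0\to M$ whose deck group $\Gamma$ commutes with $G_0$, such that $G_0$ induces the group $G$ on $M=M_0/\Gamma$.

\begin{lemma}\label{cover}\sl Suppose that every pair in some class has a model in a given list of $N$ models, and that the class contains $N$ pairwise inequivalent simply-connected pairs. Then every pair in the class is covered by one of these $N$ pairs.
\end{lemma}

\noindent{\bf Proof:} Let $(M_0,G_0)$ and $(M,G)$ have a common model, with $M_0$ simply-connected. The simply-connected group $\hat G$ with Lie algebra $\g$ acts transitively on both manifolds, through $G_0$ and $G$. The stabilizers of the base points have the same identity component $\hat H$, and $M_0=\hat G/\hat H$. This gives an equivariant covering $M_0\to M$. Its differential is complex-linear at the base point, hence everywhere. If $\gamma$ is a deck transformation, then so is $g\gamma g^{-1}$ for $g\in\hat G$, and it equals $\gamma$ because $\hat G$ is connected. Thus $(M_0,G_0)$ covers $(M,G)$.

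In particular, inequivalent simply-connected pairs have no common model. The $N$ given pairs therefore exhaust the list, and the lemma follows.\qed

To find $\Gamma$, fix $o\in M_0$ and let $K\subset G_0$ be its isotropy subgroup. Put
$$
F:=\{q\in M_0:\ hq=q\ \hbox{ and }\ \det dh(q)=\det dh(o)\ \hbox{ for all }h\in K\}.
$$
An automorphism of $M_0$ that commutes with $G_0$ preserves $F$, and by transitivity it is determined by its value at $o$. In particular, {\it if $F=\{o\}$, then $\Gamma$ is trivial.}

\section{Actions of Types I and II}\label{types12}

Let $\mathscr S$ be the Siegel domain of complex symmetric $2\times2$ matrices $X$ with $X\overline X<{\rm id}$, and let $\mathcal Q_3\subset\CP^4$ be the quadric $\sum\zeta_j^2=0$.

\begin{theorem}\label{thm12}\sl A pair of type I is equivalent to one of
$$
(\mathscr S,Sp_4(\RR)/\ZZ_2),\qquad(\mathcal Q_3,SO_5(\RR)),\qquad(\CC^3,e^{i\RR}SO_3(\RR)\ltimes\CC^3).
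$$
A pair of type II is equivalent to the product of $(\CC^m,SU_m\ltimes\CC^m)$ with one of the three one-dimensional space forms.
\end{theorem}

\noindent{\bf Proof:} By Lemma \ref{tors} we have $\Theta=0$, so $R\in\mathcal K$. Multiplying the basis by $s>0$ replaces $R$ by $s^2R$. By Lemma \ref{curv} this leaves at most three models for each type. The theorem lists three simply-connected pairs of each type, on pairwise non-biholomorphic manifolds. By Lemma \ref{cover} one of them covers $(M,G)$.

In these examples $K$ has a single fixed point, except on $\mathcal Q_3$ and $\CC^m\times\CP^1$. There it has two, namely $(1:\pm i:0:0:0)$ and $(0,0)$, $(0,\infty)$, respectively. The characters $\det dh$ at the two points are non-trivial and inverse to each other, so they differ. Hence $F=\{o\}$ in all cases.\qed

\section{Actions of Type III}\label{type3}

We first list the examples, numbered as in \cite{IK}. Points are written $(z,w)$ with $z\in\CC^m$ and $w\in\CC$. In the formulas for the groups, the parameters
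$$
U\in U_m,\qquad a\in\CC^m,\qquad\zeta\in\CC,\qquad r>0,\qquad s\in\RR
$$
take all values, whereas $T$ is fixed. We write $\TT$ for an elliptic curve $\CC^*/\delta^{\ZZ}$, where $\delta\in\CC^*$ and $|\delta|\ne1$, and $\mathcal P$ for the half-plane $\{\re w>0\}$.

\begin{itemize}
\item[\bf(i)] The product of an $m$-dimensional space form with {\bf(ia)} $\CC$, {\bf(ib)} $\CC^*$ or {\bf(ic)} $\TT$, each acting on itself, or with {\bf(id)} $\mathcal P$ and the group of maps $w\mapsto rw+is$.

\item[\bf(ii)] Here $z\mapsto(Az+b)/(cz+d)$, where $\left(\begin{smallmatrix}A&b\\c&d\end{smallmatrix}\right)$ runs over $SU_{m,1}$.

{\bf(iia)} $\BB^m\times\CC$, with $w\mapsto w+\ln(cz+d)+\zeta$.

{\bf(iib)} $\BB^m\times\CC^*$, with $w\mapsto e^\zeta(cz+d)^Tw$, where $T\in\CC^*$.

{\bf(iic)} $\BB^m\times\TT$, with the group induced by (iib).

\item[\bf(iii)] {\bf(iiia)} $\CC^n$, with $(z,w)\mapsto(e^{\re\zeta}Uz+a,\ w+\zeta)$.

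{\bf(iiib)} $\CC^m\times\CC^*$, with $(z,w)\mapsto(e^{T\re\zeta}Uz+a,\ e^\zeta w)$, where $T\in\RR^*$.

\item[\bf(iv)] {\bf(iva)} $\CC^n$, with $(z,w)\mapsto(Uz+a,\ w+\langle Uz,a\rangle+\zeta)$.

{\bf(ivb)} $\CC^m\times\CC^*$, with $(z,w)\mapsto(Uz+a,\ e^{T\langle Uz,a\rangle+\zeta}w)$, where $T\in\CC$, $|T|=1$.

{\bf(ivc)} $\CC^m\times\TT$, with the group induced by (ivb).

\item[\bf(v)] $\CC^m\times\mathcal P$, with $(z,w)\mapsto(r^TUz+a,\ rw+is)$, where $T\in\RR^*$.

\item[\bf(vi)] $\CC^n$, with the group $H_\kappa\ltimes\CC^n$, where $\kappa\ne0$.

\item[\bf(vii)] The quotient of $\CC^n\setminus\{0\}$ by the group of scalars {\bf(viia)} $\ZZ_l$ or {\bf(viib)} $\ZZ_l\cdot\delta^\ZZ$, with the group induced by $\RR_{>0}\cdot U_n$. Here $\ZZ_l$ is the group of $l$th roots of unity, $l\ge1$, and $\delta$ is as above.

\item[\bf(viii)] The domain {\bf(viiia)} $\{\re w>|z|^2\}$ or {\bf(viiib)} $\{\re w<|z|^2\}$, with
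$$
(z,w)\mapsto(rUz+a,\ r^2w+2r\langle Uz,a\rangle+|a|^2+is).
$$

\item[\bf(ix)] $\BB^1\times\CC$, with
$$
(z,w)\mapsto\left(\frac{\bar dz+b}{\bar bz+d},\ \frac{w+\zeta z+\bar\zeta}{\bar bz+d}\right),\qquad b,d\in\CC,\quad|d|^2-|b|^2=1.
$$
\end{itemize}

In the remaining examples $n=3$. Write points of $\CP^3$ as $(u:v)$ with $u,v\in\CC^2$, and identify $\CC^2$ with the quaternions. Let $Sp_2$ and $Sp_{1,1}$ be the 10-dimensional groups of quaternion-linear maps preserving $|v|^2+|u|^2$ and $|v|^2-|u|^2$, respectively.

\begin{itemize}
\item[\bf(x)] $\CP^3$, with the group $Sp_2/\ZZ_2$.

\item[\bf(xi)] $\CP^3\setminus\{v=0\}$, with $(u:v)\mapsto(Au+Bv:Dv)$, where $A,D\in SU_2$ and $B=\left(\begin{smallmatrix}b&i\bar c\\c&-i\bar b\end{smallmatrix}\right)$, $b,c\in\CC$.

\item[\bf(xii)] $\CC^3$, with $(z,w)\mapsto(Uz+a,\ (\det U)w+\det(a,Uz)+\zeta)$.

\item[\bf(xiii)] The domain $\{|u|<|v|\}\subset\CP^3$, with the group $Sp_{1,1}/\ZZ_2$.
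\end{itemize}

The simply-connected examples are (ia), (id), (iia), (iiia), (iva), (v), (vi), (viia) with $l=1$, and (viii)--(xiii). Note that (xi) and (xiii) retract onto the line $\{u=0\}$. As base point $o$ we take $(0,1)$ in (id), (v), (viia), (viiia), the point $(0,-1)$ in (viiib), the point $(0:0:1:0)$ in (x), (xi), (xiii), and the origin otherwise. On $\CP^m$ we regard $z$ as an affine coordinate.

Each of these groups has dimension $n^2+1$ and is transitive, as one sees from the formulas or, in (x) and (xiii), from the quaternionic Gram--Schmidt process. The isotropy subgroup $K$ of $o$ is $H_\kappa$ in (vi), $H_{1/2}$ in (ix) and $H_1$ in (xii). In (x), (xi), (xiii) an element fixing $o$ preserves both $\{u=0\}$ and $\{v=0\}$, so $K$ is given by the matrices
\begin{equation}\label{twistor}
\diag(A,t,t^{-1}),\qquad A\in SU_2,\quad|t|=1.
\end{equation}
These act on the tangent space at $o$ as $\diag(t^{-1}A,t^{-2})$, that is, as $H_1$. In the other simply-connected examples $K=H_0$ consists of the maps $(z,w)\mapsto(Uz,w)$. The examples that are not simply-connected are quotients of these by discrete central subgroups, and have the same isotropy. A transitive action with compact isotropy is proper, so all the examples are pairs of type III.

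\begin{theorem}\label{main}\sl Every pair $(M,G)$ of type III, in any dimension $n\ge2$, is equivalent to one of Examples (i)--(xiii).
\end{theorem}

\noindent{\bf Proof:} Let $H=H_\kappa$.
\medskip

{\bf Case 1.} {\it Let $\kappa\ne0$.} By Lemma \ref{curv} and (\ref{jacobi}), the torsion determines the model. Moreover, $F=\{o\}$ in each of (vi) and (ix)--(xiii). Indeed, in (vi), (ix), (xii) the origin is the only fixed point of $K$. The group (\ref{twistor}) fixes only $o$ and $(0:0:0:1)$, and its Jacobians there are $t^{-4}$ and $t^4$. So it suffices to show, by Lemma \ref{cover}, that one of these examples covers $(M,G)$.
\smallskip

{\bf Case 1.1.} {\it Let $(n,\kappa)\ne(2,2),(2,\frac12),(3,1)$.} Then $\Theta=0$ by Lemma \ref{tors}. There is one model, and we obtain (vi).
\smallskip

{\bf Case 1.2.} {\it Let $n=2$ and $\kappa\in\{2,\frac12\}$.} Exchanging the coordinates if necessary, we take $\kappa=2$. Then $e_1$ and $e_2$ have weights $1$ and $2$ for the circle $H$. Up to conjugation and skew-symmetry, the only component of the torsion is $\Theta(e_2,\bar e_1)=\beta e_1$ with $\beta\in\CC$. Rescaling $e_2$ makes $\beta$ equal to $0$ or $1$. There are at most two models, and we obtain (vi) and (ix).
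\smallskip

{\bf Case 1.3.} {\it Let $n=3$ and $\kappa=1$.} The center of $H$ acts on $e_1,e_2,e_3$ with weights $1,1,2$, and trivially on $\h$. The subgroup $SU_2$ fixes $e_3$. Equivariance under diagonal matrices and under the map $e_1\mapsto e_2$, $e_2\mapsto-e_1$ gives
$$
[e_1,e_2]=\alpha e_3,\quad[e_3,\bar e_1]=\beta e_2,\quad[e_3,\bar e_2]=-\beta e_1,\quad[e_3,e_1]=[e_3,e_2]=0
$$
for some $\alpha,\beta\in\CC$. Apart from the conjugates of these, the remaining brackets of basis vectors have weight $0$ and lie in $\h^\CC$. Thus $(\alpha,\beta)$ determines $\Theta$. The Jacobi identity gives
\begin{align*}
[[e_3,\bar e_3],e_1]&=[e_3,[\bar e_3,e_1]]=-|\beta|^2e_1,\\
\alpha[e_3,\bar e_3]&=[[e_1,e_2],\bar e_3]=\bar\beta\bigl([e_1,\bar e_1]+[e_2,\bar e_2]\bigr).
\end{align*}
If $\beta\ne0$, the first line shows that $[e_3,\bar e_3]\ne0$. Every $[e_j,\bar e_j]$ lies in $i\g$, so the second line, multiplied by $\beta$, shows that $\alpha\beta$ is real.

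Passing to the basis $se_1,se_2,te_3$ with $s,t\in\CC^*$ replaces $(\alpha,\beta)$ by $(\alpha s^2/t,\ \beta t\bar s/s)$, and multiplies $\alpha\beta$ by $|s|^2$. Hence we can reduce $(\alpha,\beta)$ to one of
$$
(0,0),\qquad(1,0),\qquad(0,1),\qquad(1,1),\qquad(1,-1).
$$
There are at most five models. The five examples (vi) with $\kappa=1$, (xi), (xii), (x), (xiii) have pairwise non-isomorphic groups. The nilradicals of the first three are $\RR^6$, $\RR^4$ and the complex Heisenberg group. The last two groups are simple, one compact and the other not. So we obtain exactly these five examples.
\medskip

{\bf Case 2.} {\it Let $\kappa=0$.} We count the models, match them with examples, and then pass to quotients.
\smallskip

{\it The models.} Let $Z:=i\diag(1,\dots,1,0)\in\h$ and $V:=[Z,\g]=\CC^m\subset\m$. The centralizer $\mathfrak c$ of $\h$ in $\g$ is the sum of $\RR Z$ and the last coordinate line of $\m$. For $x\in\mathfrak c$ the operator $\ad x$ preserves $V$ and commutes with $\mathfrak u_m$ there, so it acts on $V$ as a complex scalar $\mu(x)$. We have $\mu(Z)=i$ and $\mu([\mathfrak c,\mathfrak c])=0$. Hence
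$$
W:=\{x\in\mathfrak c:\mu(x)\in\RR\}
$$
is a 2-dimensional subalgebra complementary to $\RR Z$ in $\mathfrak c$. We choose $\m=V\oplus W$ and put $\lambda:=\mu|_W$.

The element $-{\rm id}\in U_m$ shows that $[V,V]\subset\h\oplus W$. Every real $U_m$-invariant skew form on $V$ is a multiple of $\im\langle\cdot,\cdot\rangle$. So for some $\xi\in W$ we have
$$
[x,v]=\lambda(x)v,\qquad[u,v]=R(u,v)+\im\langle u,v\rangle\,\xi\qquad(x\in W,\ u,v\in V),
$$
and $R(W,\m)=0$. Applying the derivation $\ad x$ to the second formula gives
\begin{equation}\label{key}
\lambda(x)R=0,\qquad[x,\xi]=2\lambda(x)\xi\qquad(x\in W).
\end{equation}
Setting $x=\xi$ yields $\lambda(\xi)=0$. By (\ref{jacobi}), $R$ then satisfies the Bianchi identity on $V$. It does so trivially when an argument lies in $W$, so $R\in\mathcal K$. Multiplying the basis of $V$ by $s>0$ multiplies $R$ and $\xi$ by $s^2$. By Lemma \ref{curv} this leaves at most three choices of $R$ if $\lambda=0$. If $\lambda\ne0$, then $R=0$ by (\ref{key}).

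Suppose that $W$ is abelian. By (\ref{key}), at most one of $\lambda$ and $\xi$ is non-zero. We normalize that one by the choice of a basis vector in the complex line $W$.

Suppose that $W$ is not abelian. We take as its basis vector the unique non-zero $y\in[W,W]$ with $[Jy,y]=y$. Then $\lambda(y)=0$, so $\lambda$ is determined by $T:=\lambda(Jy)$. If $\xi\ne0$, then (\ref{key}) with $x=y$ gives $\xi\in\RR y$, and with $x=Jy$ it gives $T=\frac12$. In that case $R=0$, and rescaling $V$ makes $\xi=\pm y$.

We have obtained the first four columns of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|l|}
\hline
$W$&$\lambda$&$\xi$&models&examples\\\hline
abelian&$0$&$0$&$\le3$&(ia)\\
abelian&$0$&$\ne0$&$\le3$&(iia), (iva), (viia) with $l=1$\\
abelian&$\ne0$&$0$&$\le1$&(iiia)\\
non-abelian&$0$&$0$&$\le3$&(id)\\
non-abelian&a given $T\ne0$&$0$&$\le1$&(v) with the same $T$\\
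non-abelian&$T=\frac12$&$\ne0$&$\le2$&(viiia), (viiib)\\\hline
\end{tabular}
\end{center}

{\it The examples.} We check the last column. In (viia), $W$ is the Lie algebra of the center $\CC^*$. In the other examples it is the Lie algebra of the subgroup of maps of the form $(z,w)\mapsto(\rho z,\varphi(w))$ with $\rho>0$, and such a map acts on $V$ as multiplication by $\rho$. This gives the stated $W$ and $\lambda$.

In (ia), (id), (iiia), (v) the space $\h\oplus V$ is the Lie algebra of the subgroup that leaves $w$ unchanged, so $\xi=0$. The space $V$ generates $\mathfrak{su}_{m,1}$ in (iia), $\mathfrak{su}_n$ in (viia), and a Heisenberg algebra containing $i\,\partial/\partial w$ in (iva) and (viii). Each of these algebras contains a vector field with non-zero $w$-component at $o$. So $\h\oplus V$ is not a subalgebra there, and $\xi\ne0$.

In each row the number of examples equals the bound, since (ia) and (id) contain three each. Within a row the manifolds are pairwise non-biholomorphic, by topology or by Liouville's theorem. By Lemma \ref{cover}, some example $(M_0,G_0)$ in the table covers $(M,G)$.
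\smallskip

{\it The quotients.} In all these examples $F=\{z=0\}$. The only other fixed points of $K$ lie over $z=\infty$ in a factor $\CP^1$, where the Jacobian is inverted.

In (id), (v), (viii) the set $F$ is a half-plane. On it each $\gamma\in\Gamma$ is holomorphic and commutes with the maps $w\mapsto w+is$, so it is a translation. It also commutes with $w\mapsto2w$, so it fixes $o$. Thus $\Gamma$ is trivial.

In (viia) the scalars $\CC^*$ commute with $G_0$ and are transitive on $F$. Hence $\Gamma$ is a discrete subgroup of $\CC^*$, that is, $\ZZ_l$ or $\ZZ_l\cdot\delta^\ZZ$. We obtain (viia) and (viib).

In (ia), (iia), (iiia), (iva) the translations in $w$ commute with $G_0$ and are transitive on $F$. Hence $\Gamma$ is a discrete subgroup of $\CC$, and we may assume that it is non-zero. For (ia), (iia), (iva), let $\omega$ belong to a basis of $\Gamma$ and put $T:=2\pi i/\omega$. The map $w\mapsto e^{Tw}$ identifies $\CC/\Gamma$ with $\CC^*$ or with a curve $\TT$. It turns these examples into (ib) or (ic), (iib) or (iic), and (ivb) or (ivc), respectively. In the last case we also replace $z$ by $|T|^{1/2}z$, to make $|T|=1$.

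Finally, in (iiia), for each $\omega\in\Gamma$ the map $(z,w)\mapsto(e^{\re\omega}z,w+\omega)$ induces an element of $G$ that fixes the image of $o$. Isotropy subgroups are compact, so $\re\omega=0$. Thus $\Gamma=2\pi iT\ZZ$ for some $T\in\RR^*$, and the map $w\mapsto e^{w/T}$ gives (iiib).\qed

\begin{remark}\rm Example (xiii) cannot be dropped. Its group is simple and non-compact, whereas the only simple group in (i)--(xii) is the compact group of (x). The two examples correspond to the two signs of $\alpha\beta$ in Case 1.3. At the end of Case 1.2.2 of \cite{IK} these signs are not separated, and the Lie algebra is taken to be that of $Sp_2$.
\end{remark}

\end{document}
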